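\documentclass[aps,prl,onecolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}

\def\e{\epsilon}
\def\Ord{{\cal O}}
\def\E{{\cal E}}
\def\Li{{\rm Li}}
\def\SYM{MSYM}
\def\eqn#1{eq.~(\ref{#1})}
\def\Eqn#1{Eq.~(\ref{#1})}
\def\swap{(x\leftrightarrow x')}

\begin{document}

\title{Iteration of Five-Point ${\cal N}=4$ Super-Yang-Mills Amplitudes
Beyond the Finite Part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the iteration relation for planar amplitudes of ${\cal N}=4$
super-Yang-Mills theory by one order in the dimensional regulator $\e$.
Through $\Ord(\e)$, the $L$-loop term in the logarithm of the four- or
five-point amplitude is given, up to multiples of the one-loop amplitude
and a constant, by a one-loop integral in $4-2L\e$ dimensions. Its
integrand is the finite function known as the Wilson loop with a
Lagrangian insertion. At two loops we derive this from the known
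integrand. At higher loops the derivation assumes soft-collinear
factorization with one loop momentum held fixed. We show that the
parity-odd terms cease to iterate at $\Ord(\e)$ and give them as
convergent integrals. We also account for the agreement between amplitudes
and Wilson loops found numerically at this order.
\end{abstract}

\pacs{11.15.Bt, 11.15.Pg, 11.30.Pb, 11.55.Bq}

\maketitle

The planar limit~\cite{tHooft} and the duality with string
theory~\cite{Maldacena} have long suggested that maximally supersymmetric
Yang-Mills theory (\SYM) can be solved. For scattering amplitudes, the
first concrete sign was the iterative structure found by Anastasiou, Bern,
Dixon and Kosower~\cite{ABDK} and extended to all loops by Bern, Dixon and
Smirnov~\cite{BDS}. In $D=4-2\e$ dimensions, it expresses the logarithm of
a maximally helicity-violating (MHV) amplitude through $\Ord(\e^0)$ in
terms of the one-loop amplitude.

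At five points and two loops, Cachazo, Spradlin and Volovich~\cite{CSV}
verified the parity-even part of this relation numerically. Bern, Czakon,
Kosower, Roiban and Smirnov~\cite{BCKRS} obtained the complete integrand
and verified the parity-odd part as well. An analytic
evaluation~\cite{GHL} and a three-loop study~\cite{SVW} followed. Given
the duality with lightlike Wilson loops~\cite{Duality}, the conformal Ward
identity of Drummond, Henn, Korchemsky and Sokatchev~\cite{DHKS}
establishes the relation to all loops for four and five legs. With more
legs it allows a function of cross-ratios, which is indeed
present~\cite{Remainder}. Very recently, the four-loop four-point
amplitude was computed through its finite part~\cite{Salvatori}, and an
exact value was conjectured for the constant in the relation~\cite{Basso}.

These results all stop at $\Ord(\e^0)$. The next term is known not to
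iterate~\cite{ABDK}, and it matters because it multiplies infrared poles
at higher loops. It is also where parity-odd terms first survive in the
logarithm. Brandhuber {\it et al.}~\cite{Surprise} computed its
parity-even part at two loops, analytically for four legs and numerically
for five, and found that it equals its Wilson-loop counterpart up to a
constant. They left open why this happens, and whether the parity-odd
terms still cancel at this order.

In this Letter, we determine the kinematic dependence of the $\Ord(\e)$
term at any loop order. We carry the argument of ref.~\cite{DHKS} one
order further, by comparing the amplitude with a one-loop integral that
has the same scaling dimension. The argument needs two factorization
properties of the integrand. We verify them at two loops for four and five
legs, and assume them otherwise. We then solve for the four-point term by
quadratures, give the five-point two-loop term as a fourfold integral, and
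answer both questions of ref.~\cite{Surprise}.

Let $M_n=1+\sum_L a^L M^{(L)}$ be the planar $n$-point MHV amplitude
divided by the tree, in the four-dimensional helicity scheme, with
$a=2e^{-\gamma\e}g_{\rm YM}^2N_c/(4\pi)^{2-\e}$. We write
$\ln M_n=\sum_L a^L m^{(L)}$, so that
$m^{(2)}=M^{(2)}-\frac12(M^{(1)})^2$. Dual coordinates are defined by
$k_i=x_i-x_{i+1}$, and the $x_i$ are the cusps of a lightlike polygon. We
work in the Euclidean region, $x_{i,i+2}^2=-s_{i,i+1}>0$. For $n=4,5$ the
quantity we seek is the scale-invariant function $\E^{(L)}$ in
\begin{equation}
m^{(L)}(\e)=f^{(L)}(\e)\,M^{(1)}(L\e)+C^{(L)}S(L\e)+\e\,\E^{(L)}+\Ord(\e^2)\,,
\qquad S(\eta)=\prod_{i=1}^n (x_{i,i+2}^2)^{-\eta/n}\,.
\label{Iteration}
\end{equation}
Here $f^{(L)}=f_0^{(L)}+\e f_1^{(L)}+\e^2f_2^{(L)}$ and $C^{(L)}$ are
those of ref.~\cite{BDS}. In particular, $f_0^{(2)}=-\zeta_2$.

Each loop is an integral over a dual point, with measure
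$\int_x^{(\e)}=e^{\gamma\e}\int d^{4-2\e}x/(i\pi^{2-\e})$. Let
$\Omega^{(L)}$ be the symmetrized integrand of the logarithm, normalized
so that its integral over all $L$ points is $L!\,m^{(L)}$. Holding one
point fixed, we define
\begin{equation}
F^{(L)}(x;\e)=\frac1{(L-1)!}\int^{(\e)}_{z_2}\cdots\int^{(\e)}_{z_L}
\Omega^{(L)}(x,z_2,\ldots,z_L)\,,\qquad F^{(L)}(x)=F^{(L)}(x;0)\,.
\label{Fdef}
\end{equation}
For four-dimensional $x$, the function $F^{(L)}(x)$ is the $(L-1)$-loop
Wilson loop with a Lagrangian insertion~\cite{Insertion,IntegrandDuality}.
It is known through $L=4$ for four legs~\cite{AHS,HKM}. For five legs it
is known through $L=3$~\cite{CH1,CH2}, and its symbol at
$L=4$~\cite{ThreeLoopF}. Its integral over $x$ has been used to extract
the cusp anomalous dimension~\cite{AHS,HKM,AHT}.

The planar integrand is dual conformally covariant for $D$-dimensional
loop momenta~\cite{HigherD}. It has weight four in each integration point
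and weight zero in each $x_i$. Its infrared divergences are logarithmic,
and arise when integration points approach an edge of the polygon
(collinear regions) or a cusp (soft regions). The two properties we need
are the following.
\begin{itemize}
\item[(i)] For $x$ away from the polygon, $F^{(L)}(x;\e)$ is regular at
$\e=0$.
\item[(ii)] As $x$ approaches the polygon, the leading power of
$F^{(L)}(x;\e)$ depends only on the nearby edge or, at a cusp, on the
directions of the two edges that meet there. The corrections are
integrable.
\end{itemize}

Both follow if the usual soft-collinear factorization~\cite{Factorization}
continues to hold when each interior face of a planar graph carries a
smooth weight $J(x)$. In that case $\ln M_n$ is a finite hard term plus
terms attached to single edges and cusps, and $F^{(L)}$ is its first
derivative with respect to $J$. This is expected, since the weight changes
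neither the pinch surfaces nor the power counting, and gauge Ward
identities act on planar graphs without shifting dual points. Closely
related properties underlie refs.~\cite{AHT,SoftCollinear}. We do not give
an all-orders proof of this weighted factorization.

Now define the one-loop integral
\begin{equation}
T^{(L)}(\eta)=\int_x^{(\eta)}F^{(L)}(x)\,.
\label{Tdef}
\end{equation}
Its integrand carries no regulator. Our main result is that (i) and (ii)
imply, for any $n$,
\begin{equation}
m^{(L)}(\e)=\frac1L\,T^{(L)}(L\e)
+\bigl(\kappa_1\e+\kappa_2\e^2\bigr)M^{(1)}(L\e)+\e\,R_n^{(L)}+\Ord(\e^2)\,.
\label{Main}
\end{equation}
The numbers $\kappa_{1,2}$ depend only on $L$. The function $R_n^{(L)}$ is
dual conformally invariant, and is therefore a constant for $n=4,5$.

To derive \eqn{Main}, let $K$ be an infinitesimal conformal transformation
of the $x_i$. It acts as $Kx_{ij}^2=(\sigma_i+\sigma_j)x_{ij}^2$, where
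$\sigma_i=\sigma(x_i)$ and $\sigma(x)$ is a polynomial of degree at most
one. We apply the same transformation to the integration points. The
integrand has weight four and the measure does not, which gives the exact
identities
\begin{equation}
K\,m^{(L)}(\e)=-2\e\int_x^{(\e)}\sigma(x)F^{(L)}(x;\e)\,,\qquad
K\,\frac{T^{(L)}(L\e)}{L}=-2\e\int_x^{(L\e)}\sigma(x)F^{(L)}(x)\,.
\label{Ward}
\end{equation}
We need the difference of the two integrals through $\Ord(\e^0)$. By (i),
the region away from the polygon contributes only $\Ord(\e)$ to it.

Near the $i$th edge, write $x=x_i+t(x_{i+1}-x_i)+\beta\,\bar n+x_\perp$,
with $\bar n$ a lightlike reference vector, and set $\rho=x_\perp^2$.
Integrate over $\beta$ and over the direction of $x_\perp$. By (ii), the
leading part of either measure in \eqn{Ward} becomes
\begin{equation}
c(t;\e)\,\frac{dt}{t(1-t)}\,\frac{d\rho}{\rho^{1+L\e}}\,,
\qquad c(t;\e)=c(1-t;\e)\,.
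\label{EdgeMeasure}
\end{equation}
A lightlike edge supplies no scale, so dimensional analysis fixes the
power of $\rho$. We chose $\eta=L\e$ to make this power the same for the
two integrals. Their functions $c$ differ, but agree at $\e=0$.

Near a cusp, write
$x=x_i+t(x_{i+1}-x_i)+\bar t\,(x_{i-1}-x_i)+x_\perp$. The leading term is
invariant under the boost $t\to\lambda t$, $\bar t\to\bar t/\lambda$.
Hence \eqn{EdgeMeasure} continues to hold there, with $c(t;\e)$ replaced
by $c(0;\e)$. The soft region has $t\bar t\,x_{i-1,i+1}^2\sim\rho$. If we
divide it between the two edges at $t=\bar t$, the $t$ integral on each
edge ends at $t\sim(\rho/x_{i-1,i+1}^2)^{1/2}$.

On the edge, $\sigma/[t(1-t)]=\sigma_i/t+\sigma_{i+1}/(1-t)$. Up to terms
regular at $\e=0$, each integral in \eqn{Ward} therefore equals
\begin{equation}
\sum_i\sigma_i\int_0^{\rho_0}\!\frac{d\rho}{\rho^{1+L\e}}
\Bigl[c(0;\e)\ln\frac{x_{i-1,i+1}^2}{\rho}+k(\e)\Bigr]
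=\sum_i\sigma_i\,(x_{i-1,i+1}^2)^{-L\e}
\Bigl[\frac{c(0;\e)}{(L\e)^2}-\frac{k(\e)}{L\e}\Bigr]+\hbox{regular}\,.
\label{Poles}
\end{equation}
Here $k(\e)$ is $2\int_0^1dt\,[c(t;\e)-c(0;\e)]/t$ plus a constant from
the dividing line. Neither $c$ nor $k$ depends on $n$ or on the
kinematics. At $\e=0$ the coefficients $c$ and $k$, and all the regular
terms, are determined by $F^{(L)}(x)$ in four dimensions. They are thus
the same for the two integrals, and we obtain
\begin{equation}
K\Bigl[m^{(L)}(\e)-\frac1LT^{(L)}(L\e)\Bigr]
=(A_1+A_2\e)\sum_i\sigma_i\,(x_{i-1,i+1}^2)^{-L\e}+\Ord(\e^2)\,,
\label{Difference}
\end{equation}
with numerical coefficients $A_{1,2}$.

The one-loop anomaly is~\cite{DHKS,BHT}
\begin{equation}
KM^{(1)}(\eta)=\frac1\eta\sum_i\sigma_i\,(x_{i-1,i+1}^2)^{-\eta}+\Ord(\eta)\,.
\end{equation}
With $\kappa_j=LA_j$, the combination
$X=m^{(L)}-T^{(L)}/L-(\kappa_1\e+\kappa_2\e^2)M^{(1)}(L\e)$ then obeys
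$KX=\Ord(\e^2)$. For a dilatation, $\sigma=1$, we have $KX=-2L\e X$
exactly, so $X=\Ord(\e)$. Its leading coefficient is annihilated by every
$K$. Polygons with four or five sides have no conformal invariants, so in
those cases the coefficient is a constant. It is also parity even, because
the two signs of the Levi-Civita contraction are connected in complex
kinematics. This proves \eqn{Main}.

For $n=4,5$, we compare \eqn{Main} with \eqn{Iteration}. Let
$\hat F^{(L)}=F^{(L)}-Lf_0^{(L)}F^{(1)}$, and let $\hat T^{(L)}$ be its
integral as in \eqn{Tdef}. Since $T^{(1)}=M^{(1)}$, the comparison gives
\begin{equation}
\hat T^{(L)}(\eta)=\nu_1\,\eta\,M^{(1)}(\eta)+\nu_2\,S(\eta)
+\eta\,\bigl(\E^{(L)}+\hbox{const}\bigr)+\Ord(\eta^2)\,.
\label{Recipe}
\end{equation}
The numbers $\nu_1$ and $\nu_2$ can be read off from the pole and the
finite part of $\hat T^{(L)}$. The next coefficient is then $\E^{(L)}$, up
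to a constant that our argument leaves undetermined.

This relation can be inverted. Evaluate it on the image of the polygon
under a conformal map that sends a generic point $x_0$ to infinity, so
that $x_{ij}^2\to x_{ij}^2/(x_{0i}^2x_{0j}^2)$. By covariance, the effect
on \eqn{Tdef} is to insert a factor $[(x-x_0)^2]^{2\eta}$.

At $\e=0$ the function $c(t;\e)$ is independent of $t$, because the
conformal maps that preserve an edge act transitively on its interior.
For $\hat F^{(L)}$ it then vanishes, because $\hat T^{(L)}$ has no double
pole. The remaining simple pole is supported at the cusps. It follows that
$\hat F^{(L)}-\nu_1\eta F^{(1)}$ has a finite integral against any smooth
function, and we may expand the inserted factor as
$1+2\eta\ln(x-x_0)^2+\Ord(\eta^2)$.

In four dimensions
$\int_x h(x)\,\Box_{x_0}^2\ln(x-x_0)^2=-16\,h(x_0)$. The term $\nu_2S$
contributes only logarithms $\ln x_{0i}^2$, which $\Box_{x_0}^2$
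annihilates. We conclude that
\begin{equation}
\Box_{x_0}^2\,\E^{(L)}\Bigl(\frac{x_{ij}^2}{x_{0i}^2x_{0j}^2}\Bigr)
=-32\,\hat F^{(L)}(x_0)\,.
\label{BiLaplace}
\end{equation}
Thus $\E^{(L)}$ and the Lagrangian insertion $\hat F^{(L)}$ determine each
other, up to the additive constant.

To solve these equations, choose positive $w_i$ with
$w_iw_{i+2}\,x_{i,i+2}^2=1$, and define $y_i=w_i(x-x_i)^2$ and
$\Pi=\prod_iy_i$. On functions of the $y_i$ that are homogeneous of degree
zero, the chain rule gives $\Box^2=16\,{\cal D}^2$. Here ${\cal D}$ is the
sum of $\partial_{y_i}\partial_{y_j}$ over pairs of non-adjacent cusps.

At four points $F^{(L)}=-\Phi^{(L)}(\xi)/(2\Pi)$, with
$e^\xi=y_1y_3/(y_2y_4)$. After $x$ is sent to infinity, $e^\xi$ becomes
$s_{23}/s_{12}$. \Eqn{BiLaplace} reduces to
\begin{equation}
H''=\Phi^{(L)}-Lf_0^{(L)}\,,\qquad
H\equiv4\cosh^2(\xi/2)\;\partial_\xi^2\E^{(L)}\,.
\end{equation}
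A planar amplitude has no singularity at $s_{13}=0$, that is at
$\xi=\pm i\pi$, so $H$ has double zeros there. Since $\E^{(L)}$ is even in
$\xi$, we find
\begin{equation}
\E^{(L)}(\xi)=\E^{(L)}(0)+\int_0^\xi d\xi'\,
\frac{(\xi-\xi')\,H(\xi')}{4\cosh^2(\xi'/2)}\,,\qquad
H(\xi)=\int_{i\pi}^\xi d\xi'\,(\xi-\xi')
\bigl[\Phi^{(L)}(\xi')-Lf_0^{(L)}\bigr]\,.
\label{FourPoint}
\end{equation}

This solution passes two tests. First, the condition $H'(-i\pi)=0$ reads
$Lf_0^{(L)}=\frac1{2\pi i}\int_{-i\pi}^{i\pi}\Phi^{(L)}d\xi$. This is the
known all-loop formula for the cusp anomalous dimension in terms of the
insertion~\cite{AHS,HKM,AHT}, which we did not use. Second, at two loops
$\Phi^{(2)}=-\frac12(\xi^2+\pi^2)$~\cite{Insertion}, so that
$H=-\frac1{24}(\xi^2+\pi^2)^2$. Integrating by parts gives
\begin{align}
\E^{(2)}={}&5\,\Li_5(-e^\xi)-4\xi\,\Li_4(-e^\xi)
+\tfrac12(3\xi^2+\pi^2)\,\Li_3(-e^\xi)
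-\tfrac13\xi(\xi^2+\pi^2)\,\Li_2(-e^\xi)\nonumber\\
&-\tfrac1{24}(\xi^2+\pi^2)^2\ln(1+e^\xi)+\tfrac2{45}\pi^4\xi+\hbox{const}\,.
\end{align}
This agrees term by term with eq.~(3.8) of ref.~\cite{Surprise}, which was
obtained from the double-box integral.

At five points we use embedding vectors $X$, normalized so that
$X\cdot X'=(x-x')^2\equiv r$ and $I\cdot X=1$, where $I$ represents the
point at infinity. We rescale the cusp vectors by $w_i$, so that
$y_i=X_i\cdot X$. Their Gram matrix has $G_{i,i\pm2}=1$ and all other
entries zero. A superscript $\infty$ denotes the value of a linear
function at $X=I$; for example, $y_i^\infty=w_i$.

Besides the $y_i$, the vector $X$ has extra-dimensional components $\mu$
and one parity-odd component orthogonal to all the $X_i$,
\begin{equation}
\tau=\frac2{\tau^\infty}\bigl(w\cdot G^{-1}y-1\bigr)\,,\qquad
\tau^\infty=\varepsilon_{1234}\,w_1w_2w_3w_4w_5\,,
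\label{Tau}
\end{equation}
where $\varepsilon_{1234}=4i\varepsilon_{\mu\nu\rho\sigma}
k_1^\mu k_2^\nu k_3^\rho k_4^\sigma$. We also define
\begin{equation}
Y=\sum_jy_j\,,\quad P=\sum_jy_jy_{j+1}\,,\quad Z=\tfrac12(Y+\tau)\,,\quad
u_j=Z-y_{j-1}-y_{j+1}\,,\quad \bar u_j=u_j-\tau\,.
\end{equation}
One has $(G^{-1}y)_j=u_j-\tau/2$. The orthogonal decomposition
$r=y\cdot G^{-1}y'-\frac12\tau\tau'-2\mu\cdot\mu'$, and its value at
$x'=x$, then take the form
\begin{equation}
r=ZY'+Z'Y-2ZZ'-\sum_j(y_jy'_{j+1}+y_{j+1}y'_j)-2\mu\cdot\mu'\,,\qquad
Z^2-ZY+P=-\mu^2\,.
\label{Distance}
\end{equation}

In four dimensions $\tau^2$ is a polynomial in the $y_i$, so we can write
$F^{(L)}=F_+^{(L)}(y)+\tau F_-^{(L)}(y)$. We may use this expression in
\eqn{Tdef} for $\mu\neq0$ as well. It is covariant, and it has the
locality property (ii), because any $x$ shares its $y_i$ with a
four-dimensional point. The derivation of \eqn{Main} required nothing
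more. The same remark applies at four points, so in both cases only
four-dimensional data enter.

All the integrals we need follow from one formula. For a vector $A$, set
$U=A\cdot I$ and $Q=\frac12A\cdot A$. Completing the square gives
$\int_x^{(\eta)}6\,(A\cdot X)^{-4}
=e^{\gamma\eta}\Gamma(2+\eta)\,U^{2\eta}Q^{-2-\eta}$. Differentiating
along a vector $V$, we get
\begin{equation}
\int_x^{(\eta)}\frac{24\,V\cdot X}{(A\cdot X)^5}
=e^{\gamma\eta}\,\Gamma(2+\eta)\,\frac{U^{2\eta}}{Q^{2+\eta}}
\Bigl[(2+\eta)\frac{V\cdot A}{Q}-2\eta\,\frac{V\cdot I}{U}\Bigr]\,.
\label{Master}
\end{equation}

Take $A=\sum_i\alpha_iX_i$ and $V\cdot X=\tau$, so that $V\cdot A=0$. The
right-hand side is then $-2\eta\,\tau^\infty$ times the integral of
$24\,(A\cdot X)^{-5}$ in two more dimensions. The function $F_-^{(L)}$ is
homogeneous of degree $-5$, and hence a superposition of such terms.
\Eqn{Main} therefore gives the parity-odd part of the logarithm at any
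loop order,
\begin{equation}
m^{(L)}_{\rm odd}=-2\e\,\tau^\infty\int\frac{d^6x}{i\pi^3}\,F_-^{(L)}(y)
+\Ord(\e^2)\,.
\label{Odd}
\end{equation}
This integral converges: $\tau F_-^{(L)}$ is at most logarithmically
singular in four dimensions, and the two extra dimensions supply a power
of $\rho$, while $\tau\sim\sqrt\rho$. At one loop $F^{(1)}=-Z/(2\Pi)$, and
\eqn{Odd} is the familiar six-dimensional pentagon~\cite{DimShift}.

We now turn to two loops, where we can verify (i) and (ii). In our
variables the $D$-dimensional amplitude of ref.~\cite{BCKRS} is
\begin{equation}
M^{(2)}=\frac18\sum_j\int_x^{(\e)}\!\!\int_{x'}^{(\e)}
\frac{(2Z'-y'_{j-1}-y'_{j+1})\,y'_j\,y_{j+2}\,y_{j+3}}{r\,\Pi\,\Pi'}\,.
\label{TwoLoop}
\end{equation}
This manifestly covariant form is that of ref.~\cite{Ambrosio}. Inserting
\eqn{Tau} for $\tau'$ reproduces the five parity-odd terms in eq.~(3) of
ref.~\cite{BCKRS}, whose coefficients $\delta_{abc}$ are components of
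$\pm2G^{-1}w/\prod_iw_i$.

We symmetrize the integrand in $x$ and $x'$, subtract
$F^{(1)}(x)F^{(1)}(x')$, and use \eqn{Distance} to eliminate $r$ from the
numerator and to reduce $Z^2$ and $Z'^2$. The result is
\begin{equation}
4\,r\,\Pi\,\Pi'\,\Omega^{(2)}
=\Bigl[\sum_ju_jy_j\,u'_{j+1}y'_{j+1}-\mu'^2(Z^2-P)+\swap\Bigr]
+2\,\mu\cdot\mu'\,ZZ'\,.
\label{Connected}
\end{equation}
For $\mu=\mu'=0$ this is the known chiral integrand of the
logarithm~\cite{Chiral}.

On the closed edge from $x_1$ to $x_2$ we have $y_1=y_2=\tau=\mu=0$ and
$y_4=y_3+y_5$. It follows that $u_3=u_4=u_5=0$ and $Z^2=P$ there. By
cyclic symmetry, the right-hand side of \eqn{Connected} vanishes whenever
either point lies anywhere on the polygon. The potential divergences are
only logarithmic, so this removes every region in which one point
approaches the polygon alone, or faster than the other, or on a different
edge. In particular, (i) holds.

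It remains to consider both points approaching the same edge together.
Then $y_1,y_2,r\sim\rho$ and $u_{3,4,5},\mu\sim\sqrt\rho$. At the cusp
$x_1$ the scaling is $y_1,r\sim\rho$ and
$y_2,y_5,u_{2,3,4,5},\mu\sim\sqrt\rho$. We use the identities
\begin{equation}
u_{j-1}=y_{j+2}-\bar u_j\,,\qquad u_{j+1}=y_{j+3}-\bar u_j\,,
\label{Neighbors}
\end{equation}
with $j=4$. In either limit, the leading part of \eqn{Connected} is then
$-y_4y'_4(u_4\bar u'_4+\bar u_4u'_4-2\mu\cdot\mu')$. \Eqn{Distance} can be
rearranged as
\begin{equation}
r=\bigl[u_4\bar u_4'+y_1y'_3+y_2y'_5-y_1y'_2+\swap\bigr]-2\mu\cdot\mu'\,,
\end{equation}
in which $y_1y_2'$ is subleading. Therefore
\begin{equation}
\Omega^{(2)}\;\to\;
\frac{y_1y'_3+y_3y'_1+y_2y'_5+y_5y'_2-r}
{4\,r\;y_5y_1y_2y_3\;y'_5y'_1y'_2y'_3}\,.
\label{EdgeLimit}
\end{equation}

Along the edge, $y_1y'_3\to(1-t')(x-x_1)^2$ and $y_2y'_5\to t'(x-x_2)^2$,
so \eqn{EdgeLimit} depends on that edge alone. At the cusp,
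$y_2y'_5=(x-x_2)^2(x'-x_5)^2/x_{25}^2$ depends only on the directions of
the two edges. This proves (ii). With the label $5$ replaced by $4$,
\eqn{EdgeLimit} is the exact four-point $\Omega^{(2)}$. Its numerator also
vanishes on the polygon, so the same argument covers four legs. At two
loops, our four- and five-point amplitude formulas thus rest on no
assumption beyond standard infrared power counting.

To evaluate $F^{(2)}$, combine the denominators of $u'_jy'_j/\Pi'$ in
adjacent pairs, with parameters $p$ and $q$. The function $u_j$ vanishes
on $X_{j+1},\ldots,X_{j+4}$. \Eqn{Master} at $\eta=0$ then gives
\begin{equation}
\int_{x'}^{(0)}\frac{u'_jy'_j}{r\,\Pi'}=u_jB_j\,,\qquad
B_j=\int_0^\infty\!\frac{dp\,dq}
{(y_{j+2}+p\,y_{j+1})(y_{j+3}+q\,y_{j+4})(p+q+pq)}
=\frac{g_j}{u_j\bar u_j}\,.
\label{Bdef}
\end{equation}
This is the six-dimensional one-mass box, with
$u_j\bar u_j=y_{j+2}y_{j+3}-y_{j+1}y_{j+3}-y_{j+2}y_{j+4}$ and
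\begin{equation}
g_j=\Li_2\Bigl(1-\frac{y_{j+1}}{y_{j+2}}\Bigr)
+\Li_2\Bigl(1-\frac{y_{j+4}}{y_{j+3}}\Bigr)
+\ln\frac{y_{j+1}}{y_{j+2}}\ln\frac{y_{j+4}}{y_{j+3}}-\zeta_2\,.
\end{equation}
The $\mu$-dependent terms in \eqn{Connected} drop out as $\e\to0$. Using
\eqn{Neighbors}, we recover the one-loop insertion of ref.~\cite{CH1} in
the form
\begin{equation}
F^{(2)}=\frac1{4\Pi}\sum_j\bigl(y_{j+2}y_{j+3}\,u_jB_j-Zg_j\bigr)\,,\qquad
F_-^{(2)}=\frac1{8\Pi}\sum_j(y_{j+1}y_{j+3}+y_{j+2}y_{j+4})B_j\,.
\label{Ftwo}
\end{equation}
The dilogarithms cancel in the sum $\sum_jg_j=\Lambda(y)-5\zeta_2$, where
\begin{equation}
\Lambda(y)=\sum_j\ln y_j\,\bigl(2\ln y_{j+1}-\ln y_j-\ln y_{j+2}\bigr)\,.
\end{equation}

We next write the coefficients of $u_j$ and $Z$ in \eqn{Ftwo} as
$24\int d^4\alpha\,\varrho(\alpha)\,(\alpha\cdot y)^{-5}$, where
$d^4\alpha$ is the usual measure on five Feynman parameters. The monomial
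$\prod_iy_i^{-1-p_i}$, with $\sum_ip_i=0$, has density
$\varrho=\prod_i\alpha_i^{p_i}/\Gamma(1+p_i)$. Differentiating twice in
the $p_i$ shows that $\sum_jg_j/\Pi$ has density $\Lambda(\alpha)$.

For $B_j/(y_{j-1}y_jy_{j+1})$, combine the five denominators at fixed $p$
and $q$. The density is the integral of $1/(p+q+pq)$ over the rectangle
$p<\alpha_{j+1}/\alpha_{j+2}$, $q<\alpha_{j+4}/\alpha_{j+3}$, which is
\begin{equation}
h_j=\ln b\,\ln\bar b+\Li_2(b\bar b)-\Li_2(b)-\Li_2(\bar b)+\zeta_2\,,\qquad
b=\frac{\alpha_{j+2}}{\alpha_{j+1}+\alpha_{j+2}}\,,\quad
\bar b=\frac{\alpha_{j+3}}{\alpha_{j+3}+\alpha_{j+4}}\,.
\end{equation}

On $A=\sum_i\alpha_iX_i$, the functions $u_j$ and $Z$ take the values
$\alpha_j$ and $\sum_i\alpha_i$. With $U=\sum_i\alpha_iw_i$,
$Q=\sum_i\alpha_i\alpha_{i+2}$ and
$\hat\Lambda=\Lambda(\alpha)+4\zeta_2$, \eqn{Master} yields
\begin{equation}
\hat T^{(2)}(\eta)=\frac{e^{\gamma\eta}\Gamma(2+\eta)}4
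\int d^4\alpha\,\frac{U^{2\eta}}{Q^{2+\eta}}
\biggl[\frac{2+\eta}{Q}\sum_j(h_j-\hat\Lambda)\,\alpha_j
-\frac{2\eta}{U}\Bigl(\sum_jh_ju_j^\infty-\hat\Lambda Z^\infty\Bigr)\biggr]\,.
\label{TwoLoopResult}
\end{equation}
Together with \eqn{Recipe}, this gives the $\Ord(\e)$ correction to the
relation tested in ref.~\cite{BCKRS}. It is a one-loop pentagon integral
with a dilogarithmic weight. The additive constant is fixed by the value
$\E^{(2)}_{\rm even}=-8.46317(5)$ at $s_{i,i+1}=-1$, reported in
ref.~\cite{Surprise}.

The parity-odd part requires neither a subtraction nor a constant,
\begin{equation}
\E^{(2)}_{\rm odd}=-\frac{\tau^\infty}4\int\frac{d^4\alpha}{U\,Q^2}
\Bigl(\sum_jh_j-\Lambda(\alpha)-4\zeta_2\Bigr)\,.
\label{TwoLoopOdd}
\end{equation}
It does not vanish identically. At $y_i=1$ we have $B_j=\zeta_2$, so
$\hat F_-^{(2)}=\frac54\zeta_2-\frac12\zeta_2\neq0$, and \eqn{BiLaplace}
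then excludes $\E^{(2)}_{\rm odd}=0$. The cancellation of parity-odd terms
found in ref.~\cite{BCKRS} therefore ends at $\Ord(\e^0)$.

Omitting the $4\zeta_2$ in \eqn{TwoLoopOdd} gives the coefficient of $\e$
in $m^{(2)}_{\rm odd}$ itself. The weight $\sum_jh_j-\Lambda$ is the
density of $8F_-^{(2)}$. By eqs.~(\ref{Bdef}) and~(\ref{Ftwo}), this
function is a positive superposition of products of five denominators, so
the weight is positive. Throughout the Euclidean region, the leading
two-loop coefficient of $\varepsilon_{1234}$ in $\ln M_5$ thus has the
opposite sign to the one-loop coefficient.

Finally, consider the Wilson loop, regulated in $4+2\e$ dimensions. Its
Ward identity~\cite{DHKS} has the form of the first relation in
\eqn{Ward}, with $F^{(L)}(x;\e)$ replaced by the normalized insertion of
the Lagrangian. Terms of the form $\Box O$ in the Lagrangian drop out,
because $\Box\sigma=0$. We take from the literature that this insertion is
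finite away from the contour and local near it~\cite{DHKS,Insertion}, and
that it tends to the parity-even part of
$F^{(L)}(x)$~\cite{IntegrandDuality}.

The different dimension does not alter \eqn{EdgeMeasure}, since the
$L$-loop term again scales as $(x^2)^{-L\e}$. The derivation of \eqn{Main}
therefore applies, with the even part of $T^{(L)}$ and with different
$\kappa_{1,2}$ and $R_n^{(L)}$. For $n=4,5$, the one-loop Wilson loop is
the even part of $M^{(1)}$ times a numerical factor
$1+\Ord(\e^2)$~\cite{Surprise}. Hence, at every loop order,
\begin{equation}
\E^{(L)}_{\rm Wilson\ loop}=\E^{(L)}_{\rm even}+\hbox{const}
\qquad(n=4,5)\,.
\end{equation}
The case $L=2$ is the observation of ref.~\cite{Surprise}. It holds
because both sides solve the same Ward identity with the same
four-dimensional source.

The $\Ord(\e)$ terms of the four- and five-point amplitudes thus contain
no kinematic information beyond a finite four-dimensional quantity, which
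has been computed to higher loop order than they have. With the known
insertions~\cite{HKM,CH2,ThreeLoopF}, eqs.~(\ref{Recipe}),
(\ref{FourPoint}) and~(\ref{Odd}) reduce the three- and four-loop terms to
one-loop integrals. We have not carried out these integrations, nor
expressed \eqn{TwoLoopResult} in polylogarithms. The three-loop
results~\cite{Salvatori,ThreeLoopIntegrals} offer a direct test of
\eqn{Main}. At four loops, where the four-point amplitude is known only
through $\Ord(\e^0)$ and the five-point amplitude only as an integrand,
\eqn{Main} is a prediction. For six or more legs it leaves one function of
cross-ratios, and it would be interesting to see whether the integrability
methods that determine the usual remainder function can determine this one
too.

\end{document}
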